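\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption}{Assumption W}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\newcommand{\X}{{\mathbf X}}
\newcommand{\Rcal}{{\mathcal R}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Vertex-reinforced jump process with measurable reinforcement]{Localization of the vertex-reinforced jump process with measurable reinforcement}
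\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60G17, 60J25}
\keywords{vertex-reinforced jump process, localization, time reversal, recurrence}

\begin{document}

\begin{abstract}
We study the vertex-reinforced jump process with a locally bounded measurable weight function $w$ on a connected graph of bounded degree. We prove that if $1/w$ is integrable, then almost surely exactly one vertex has infinite local time and the process ends up on the star around that vertex. Neither monotonicity nor regularity of $w$ is required. This proves a conjecture of Collevecchio, Nguyen and Volkov on $\Z$ and, for initial weights bounded away from zero, the more general conjecture of Collevecchio and Nguyen. Conversely, if $1/w$ is bounded and not integrable, the process is never confined to a finite proper subset of the graph. In this regime on $\Z$, we prove recurrence for every non-decreasing $w$ and bounded i.i.d.\ initial local times, and we construct a bounded non-monotone $w$ for which the process is transient. The main tool is a time-reversal identity that holds for every weight function.
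\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a reinforced random walk is whether the attraction to its own past confines it to a finite set. For the edge-reinforced walk, Sellke conjectured that summability of the reciprocal weights is enough to trap the walk on a single edge, on any graph of bounded degree. After a series of results under additional hypotheses on the graph or on the weights, this was proved by Cotar and Thacker \cite{CT}.

This paper answers the corresponding question for the vertex-reinforced jump process (VRJP). The process moves in continuous time and jumps to a neighbour $v$ at rate $w(L(v,t))$, where $L(v,t)$ is the local time at $v$. It was proposed by Werner, and its study was begun by Davis and Volkov \cite{DV02,DV04} for linear $w$. In that case Sabot and Tarr\`es \cite{ST15} represented it, after a time change, as a mixture of Markov jump processes. No such representation is available for general $w$.

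Collevecchio, Nguyen and Volkov \cite{CNV} considered strictly increasing $w$ on $\Z$. They proved recurrence when $\int^\infty \rmd u/w(u)=\infty$. When the integral converges, they proved localization on three sites under a regularity condition on $w$, which they conjectured to be superfluous. Collevecchio and Nguyen \cite{CN} later proved localization on a star, on any graph of bounded degree, for smooth non-decreasing weights that behave like a superlinear power. They conjectured the same conclusion for every c\`adl\`ag $w$ with integrable reciprocal.

We show that the convergence of the integral suffices, even when $w$ is only measurable and locally bounded (Theorem~\ref{th:main}). For weights bounded away from zero it is also necessary. Monotonicity is therefore irrelevant to localization. It does matter for recurrence: we extend the recurrence theorem of \cite{CNV}, and show that it fails without monotonicity (Theorem~\ref{th:Z}).

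\section{Model and main results}\label{se:model}

Let $G=(V,E)$ be a connected simple graph, finite or infinite, with at least two vertices. We write $x\sim y$ for adjacent vertices and $B_r(x)$ for the closed ball of radius $r$ around $x$. Fix initial local times $\ell=(\ell_v)_{v\in V}$, a weight function $w$ and a vertex $o$. The process VRJP$(\ell,w)$ is the c\`adl\`ag process $\X=(X_t)_{t\ge0}$ with $X_0=o$ which, given its past at time $t$, jumps to each $v\sim X_t$ at rate $w(L(v,t))$, where
\[
L(v,t)=\ell_v+\int_0^t\1_{\{X_s=v\}}\rmd s .
\]
If $\ell_v\equiv1$ we write VRJP$(w)$. The \textbf{range} of $\X$ is $\Rcal=\{X_t:t\ge0\}$.

\begin{assumption}
All degrees are at most $d<\infty$, and all $\ell_v$ lie in a compact interval $[\ell_*,\ell^*]\subset[0,\infty)$. The function $w\colon[\ell_*,\infty)\to(0,\infty)$ is Borel measurable and bounded on bounded sets, and $m:=\inf_{v}w(\ell_v)>0$.
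\end{assumption}

The condition $m>0$ is automatic if $\ell$ takes finitely many values. Set
\[
H_v(t)=\int_{\ell_v}^{L(v,t)}\frac{\rmd u}{w(u)} .
\]

\begin{theorem}\label{th:main}
Let $\X$ be VRJP$(\ell,w)$ on $G$, and let Assumption W hold.
\begin{enumerate}
\item[(a)] Suppose that $\inf w>0$ and
\[
\int_{\ell_*}^\infty\frac{\rmd u}{w(u)}=\infty .
\]
If $G$ is infinite, then $\Rcal$ is a.s.\ infinite. If $G$ is finite, then a.s.\ $L(v,\infty)=\infty$ for all $v$ and, for all $x,y\in V$,
\[
H_x(t)-H_y(t)=O\Big(\sqrt{H_x(t)\log H_x(t)}\Big)\qquad\text{as }t\to\infty .
\]
\item[(b)] Suppose that
\[
\int_{\ell_*}^\infty\frac{\rmd u}{w(u)}<\infty .
\]
Then a.s.\ there is exactly one vertex $v^*$ with $L(v^*,\infty)=\infty$. Every neighbour of $v^*$ is visited infinitely often, and all but finitely many jumps start or end at $v^*$. Moreover, for each finite $U\subset V$ and $j\in U$, the law of $(L(v,\infty))_{v\in U\setminus\{j\}}$ on the event $\{\Rcal=U,\ v^*=j\}$ is absolutely continuous.
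\end{enumerate}
\end{theorem}

\begin{remark}
1. For $G=\Z$ and $\ell_v\equiv1$, part (b) gives localization on exactly three sites, and so proves the conjecture in \cite[Section 2]{CNV}. It applies for instance to $w(t)=t\log^2(1+t)$ and $w(t)=t^2(2+\sin t)$, which are covered by neither \cite{CNV} nor \cite{CN}, even on $\Z$. The same is true of $w(t)=e^t$ on $\Z^2$.

2. A c\`adl\`ag function whose values and left limits lie in $(0,\infty)$ is locally bounded away from $0$ and $\infty$. Part (b) therefore proves the conjecture in \cite[Section 1.1]{CN} for all such functions. If left limits are allowed to vanish, one degenerate case remains, in which $w(\ell_v)\to0$ along a sequence of vertices. In that case our proof gives (b) only on the event that $\Rcal$ is finite. The hypothesis $m>0$ is used only for Theorem~\ref{th:range} below.

3. The hypothesis $\inf w>0$ cannot be deleted from (a). Take $w=n^{-2}$ on $[n,n+n^{-2})$ for $n\ge2$, and $w(t)=t^2$ elsewhere on $[1,\infty)$. Then $1/w$ is not integrable, but the range is finite by the next theorem.
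\end{remark}

\begin{theorem}\label{th:range}
Let Assumption W hold, and suppose that $\int_{\ell_*}^\infty\min\{1,1/w(u)\}\rmd u<\infty$. Then there are $C,c>0$ such that $\P(|\Rcal|\ge n)\le Ce^{-cn}$ for all $n\ge 1$.
\end{theorem}

Our last result concerns weak reinforcement on the integers.

\begin{theorem}\label{th:Z}
Let $G=\Z$ and $o=0$.
\begin{enumerate}
\item[(a)] Let $w\colon[\ell_*,\infty)\to(0,\infty)$ be non-decreasing with $\int_{\ell_*}^\infty\rmd u/w(u)=\infty$, and let $(\ell_v)_{v\in\Z}$ be i.i.d.\ in $[\ell_*,\ell^*]$, possibly constant. Then a.s.\ every vertex is visited infinitely often and has infinite local time.
\item[(b)] There is a right-continuous step function $w\colon[1,\infty)\to[1,\infty)$, taking two values and with $w(1)=1$, such that VRJP$(w)$ satisfies $|X_t|\to\infty$ a.s.
\end{enumerate}
\end{theorem}

In the example of part (b), every visited site is at least as attractive as every unvisited one. Theorems~\ref{th:main}(b) and \ref{th:Z}(a) together contain the main theorem of \cite{CNV}.

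\section{Literature review and outline of proof}

Three earlier results establish that a single vertex has infinite local time. Raimond and Nguyen \cite{RN} treated $w(t)=t^\alpha$, $\alpha>1$, on complete graphs, by stochastic approximation. In \cite{CNV} the graph is $\Z$, the function $w$ is increasing, and $w(t)^\rho\int_t^\infty\rmd u/w(u)$ is non-increasing for some $\rho>0$. The result closest to ours is \cite[Theorem 1.2]{CN}, on graphs of bounded degree. It gives finite range for non-decreasing $w$ with integrable reciprocal. It gives localization on a star if in addition $w$ is $C^1$, $w(\lambda t)\le C\lambda^\beta w(t)$ for some $\beta>1$ and all small $\lambda$, and $\liminf_{t\to\infty} w(ct)/w(t)>0$ for all $c>0$.

Both \cite{CNV} and \cite{CN} write $H_x-H_y$ as a martingale plus a remainder and apply a non-convergence theorem. The remainder involves the variation of $w$, so this approach is not available for measurable weights. We proceed as follows.

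$\bullet$ On a finite graph, the position and the local times form a Markov process. With respect to an explicit measure, its time reversal is the process with the same jump rates and decreasing local times (Proposition~\ref{pr:reversal}). This bounds the occupation measure of the process. For Lebesgue-almost every initial condition, it follows that two local times cannot both diverge when $1/w$ is integrable. Absolute continuity then removes the word ``almost''. The occupation bound is a continuous analogue of the product bound of Cotar and Limic \cite{CL} for edge-reinforced walks, on which \cite{CT} is built. For linear $w$, the reversed process and a product like the one in \eqref{eq:pi} appear in the work of Sabot and Tarr\`es \cite{ST16}.

$\bullet$ In the weak regime we express $H_x-H_y$ through a forward and a backward martingale, with no remainder. This adapts an idea of Lyons and Zheng \cite{LZ} for reversible processes; see also Peyre's proof \cite{Pe} of the Carne--Varopoulos bound.

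$\bullet$ As in \cite{CN}, finiteness of the range comes from repeated chances of being trapped on a star. We bound the trapping probability by a first moment computation which does not use monotonicity, and we count the chances by a Peierls argument.

$\bullet$ On $\Z$ we use the restriction principle of \cite{DV02}. For recurrence we borrow from \cite[Section 4]{CNV} a monotone coupling on two vertices, and the idea of comparing the final local times at $0$ and $1$. We compare their order instead of their means, which removes the need for strict monotonicity and allows random $\ell$. For transience we use a Ray--Knight type chain, as is customary for self-interacting walks \cite{To,BS}, and a Lyapunov function in the manner of Lamperti \cite{La}.

\section{Proof of Theorem \ref{th:range}: finite range}\label{se:range}

From now on we work with the occupation times and the shifted weights
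\[
l_v(t)=L(v,t)-\ell_v,\qquad w_v(u)=w(\ell_v+u).
\]
By Assumption W, $M(K):=\sup_v\sup_{u\le K}w_v(u)$ is finite for every $K$.

\subsection{Canonical construction}
We use the standard construction by Poisson clocks; see \cite[Section 2]{CN}. To each ordered pair of neighbours $(x,y)$ attach an independent Poisson process $\Pcal(x,y)$ of rate one. The process jumps from $x$ to $y$ whenever the clock
\begin{equation}\label{eq:clock}
C_{xy}(t)=\int_0^t\1_{\{X_s=x\}}\,w_y(l_y(s))\rmd s
\end{equation}
reaches a new point of $\Pcal(x,y)$. Up to time $t$ the total jump rate is at most $dM(t)$, so there is no explosion. The pair $Z_t=(X_t,l(t))$ is a strong Markov process. The number of jumps from $x$ to $y$ has compensator $C_{xy}$, and a.s.\ it stays bounded if and only if $C_{xy}(\infty)<\infty$.

\subsection{Trapping on a star}
In the rest of this section the hypotheses of Theorem~\ref{th:range} are in force.

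\begin{proposition}\label{pr:trap}
For each $K>0$ there is $p>0$ with the following property. Let $z\in V$, and start $Z$ from a state $(x,l)$ with $x\in B_1(z)$, $l_z=0$, and $l_v\le K$ for all $v\in B_2(z)$. Then $\X$ stays in $B_1(z)$ forever with probability at least $p$.
\end{proposition}

\begin{proof}
Put $Q=dM(K+2)$, and choose $b>0$ so large that
\[
\kappa:=\int_{\ell_*+b}^\infty\min\{1,1/w(u)\}\rmd u\le\frac1{2Q(1+Q)} .
\]
If $x\ne z$, the first jump goes to $z$ and occurs before time $1$ with probability at least $me^{-Q}$. The process then stays at $z$ for time $b$ with probability at least $e^{-Qb}$. It is therefore enough to prove a lower bound of $1/2$ when the process starts at $z$, with $l_z=b$ and $l_v\le K+1$ on $B_2(z)\setminus\{z\}$.

Call a jump \emph{forbidden} if it goes from a neighbour of $z$ to a vertex other than $z$. Let $\tau$ be the first time at which either a forbidden jump occurs or the total time spent away from $z$ reaches $1$. Let $Y\le1$ be the time spent away from $z$ before $\tau$. Up to time $\tau$, all vertices of $B_2(z)\setminus\{z\}$ have weight at most $M(K+2)$. Hence jumps out of $z$ and forbidden jumps each have rate at most $Q$.

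A sojourn at a neighbour of $z$ that begins at time $t$ is exponential with rate at least $w_z(l_z(t))$. Its contribution to $Y$ thus has conditional mean at most $\min\{1,1/w_z(l_z(t))\}$. Compensating the jumps out of $z$, we get
\[
\E[Y]\le Q\,\E\int_0^\tau\1_{\{X_t=z\}}\min\Big\{1,\frac1{w_z(l_z(t))}\Big\}\rmd t\le Q\kappa .
\]
The expected number of forbidden jumps in $[0,\tau]$ is at most $Q\E[Y]$. Therefore
\[
\P(\tau<\infty)\le\P(Y=1)+Q\E[Y]\le(1+Q)Q\kappa\le\tfrac12 .\qedhere
\]
\end{proof}

\subsection{Proof of the tail bound}

\begin{proof}[Proof of Theorem \ref{th:range}]
Fix $K$ so large that $q:=de^{-mK}$ satisfies
\[
d^2\,2^{d+1}q^{1/(2d+2)}\le e^{-1}.
\]
Let $\sigma_z$ be the hitting time of $B_1(z)$. Call $z$ \emph{favourable} if $\sigma_z<\infty$ and $l_v(\sigma_z)\le K$ for all $v\in B_2(z)$, and let $F$ be the number of favourable vertices.

We first show that a large range contains many favourable vertices. Call $u$ \emph{heavy} if, for some $y\sim u$, the first point of $\Pcal(y,u)$ exceeds $mK$. Vertices are heavy independently, each with probability at most $q$. Suppose that $z\in\Rcal$ and that $B_1(z)$ contains no heavy vertex. At time $\sigma_z$ all occupation times in $B_1(z)$ vanish. For $u\in B_1(z)$ and $y\sim u$, the clock $C_{yu}$ has not gone past the first point of $\Pcal(y,u)$, so
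\[
m\,l_y(\sigma_z)\le w_u(0)\,l_y(\sigma_z)=C_{yu}(\sigma_z)\le mK .
\]
Hence $z$ is favourable.

On $\{|\Rcal|\ge n\}$, the first $n$ visited vertices form a connected set $A\ni o$. There are at most $d^{2n}$ such sets, since each is the trace of a walk of length $2(n-1)$ from $o$. If also $F<n/2$, then more than $n/2$ vertices of $A$ are within distance one of a heavy vertex. The set $\bigcup_{z\in A}B_1(z)$, which has at most $(d+1)n$ elements, then contains at least $n/(2d+2)$ heavy vertices. A union bound gives
\begin{equation}\label{eq:peierls}
\P(|\Rcal|\ge n,\ F<n/2)\le d^{2n}\,2^{(d+1)n}q^{n/(2d+2)}\le e^{-n}.
\end{equation}

Next we bound $F$. Set $\theta_0=0$. For $k\ge1$ let $\alpha_k$ be the first time $t\ge\theta_{k-1}$ which equals $\sigma_z$ for some favourable $z$. Let $z_k$ be the first such $z$ in a fixed enumeration of $V$, and let $\theta_k$ be the first exit time from $B_1(z_k)$ after $\alpha_k$. If $\alpha_k=\infty$, set $\theta_k=\infty$. These are stopping times. By Proposition~\ref{pr:trap}, the number $k^*$ of finite $\alpha_k$ satisfies $\P(k^*>k)\le(1-p)^k$.

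If $z$ is favourable, then $\sigma_z\in[\alpha_k,\theta_k)$ for some $k\le k^*$. At that time $\X$ is in $B_1(z)\cap B_1(z_k)$, so $z\in B_2(z_k)$. Thus $F\le(d^2+1)k^*$ has an exponential tail. Together with \eqref{eq:peierls}, this proves the theorem.
\end{proof}

\section{A time-reversal approach to VRJP on finite graphs}\label{se:finite}

Throughout this section $1/w$ is locally integrable, which is the case in both parts of Theorem~\ref{th:main}. Except in Subsection~\ref{ss:transfer}, the graph is finite and $N=|V|$.

\subsection{The reversed process}
Let $\Scal=V\times(0,\infty)^V$. For $\xi=(x,l)\in\Scal$, write $\P_\xi$ for the law of $Z$ started from $\xi$, and put $|l|=\sum_vl_v$. Define a measure $\mu$ on $\Scal$ by
\begin{equation}\label{eq:pi}
\mu(\{x\}\times\rmd l)=\pi(x,l)\rmd l,\qquad \pi(x,l)=\prod_{v\ne x}\frac1{w_v(l_v)} .
\end{equation}
The density $\pi(x,l)$ does not depend on $l_x$, and
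\begin{equation}\label{eq:balance}
\pi(x,l)\,w_y(l_y)=\pi(y,l)\,w_x(l_x)\qquad\text{for all }x,y\in V.
\end{equation}

The \textbf{reversed process} $\widehat Z$ evolves as follows. In state $(x,l)$, the coordinate $l_x$ \emph{decreases} at unit speed, and the position jumps to each $y\sim x$ at rate $w_y(l_y)$. The process is stopped at the time $\zeta$ when some coordinate reaches $0$. We write $\widehat\E_\xi$ for the corresponding expectation. For $t<\zeta$, let $\widehat Z^{[t]}$ be the c\`adl\`ag version of the path $(\widehat Z_{t-s})_{0\le s\le t}$.

\begin{proposition}\label{pr:reversal}
For every $t>0$ and every non-negative measurable functional $F$ of paths on $[0,t]$,
\[
\int\E_\xi\big[F((Z_s)_{s\le t})\big]\,\mu(\mathrm d\xi)=\int\widehat\E_\xi\big[F(\widehat Z^{[t]});\,t<\zeta\big]\,\mu(\mathrm d\xi).
\]
\end{proposition}

\begin{proof}
A path with $n$ jumps is described by its initial vector $l^0$, its successive positions $x_0,\dots,x_n$, and its holding times $t_0,\dots,t_n$, which add up to $t$. Put $l^{k+1}=l^k+t_ke_{x_k}$, where $(e_v)$ is the standard basis of $\R^V$, and
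\[
\Theta=\exp\Big(-\sum_{k=0}^nt_k\sum_{y\sim x_k}w_y(l^k_y)\Big).
\]
Under $\P_{(x_0,l^0)}$ this path has density $\Theta\prod_{k=1}^nw_{x_k}(l^k_{x_k})$ with respect to the measure $\mathrm dt_0\cdots\mathrm dt_{n-1}=\mathrm dt_1\cdots\mathrm dt_n$ on the simplex. For the reversed process started from $(x_n,l^{n+1})$, the same path run backwards has density $\Theta\prod_{k=1}^nw_{x_{k-1}}(l^k_{x_{k-1}})$. The factor $\Theta$ is the same because $l^k$ and $l^{k+1}$ agree off $x_k$.

Using alternately $\pi(x_k,l^k)=\pi(x_k,l^{k+1})$ and \eqref{eq:balance}, we obtain
\[
\pi(x_0,l^0)\prod_{k=1}^nw_{x_k}(l^k_{x_k})=\pi(x_n,l^{n+1})\prod_{k=1}^nw_{x_{k-1}}(l^k_{x_{k-1}}).
\]
For fixed $(x_k)$ and $(t_k)$, the map $l^0\mapsto l^{n+1}$ is a translation. It maps $(0,\infty)^V$ onto the set of vectors from which the backward path satisfies $t<\zeta$. Multiply the last identity by $\Theta F$, integrate over $l^0$ and $(t_k)$, and sum over $n$ and $(x_k)$.
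\end{proof}

For $K>0$ define the measure
\[
\P_K=\int_{\{|l|\le K\}}\P_\xi\,\mu(\mathrm d\xi),
\]
and let $\E_K$ denote integration against it. It is finite, since $1/w$ is locally integrable. Under the reversed dynamics $|l|$ decreases at unit speed. Hence, for measurable $f\ge0$ and a measurable family of functionals $F_t\ge0$, Proposition~\ref{pr:reversal} gives
\begin{equation}\label{eq:dual}
\E_K\int_0^\infty f(Z_t)F_t((Z_s)_{s\le t})\rmd t=\int f(\xi)\int_{(|l|-K)^+}^{|l|}\widehat\E_\xi\big[F_t(\widehat Z^{[t]});\,t<\zeta\big]\rmd t\;\mu(\mathrm d\xi).
\end{equation}
Taking $F_t\equiv1$ yields the occupation bound
\begin{equation}\label{eq:green}
\E_K\int_0^\infty f(Z_t)\rmd t\le K\int f\rmd\mu .
\end{equation}

\subsection{Strong reinforcement on a finite graph}

\begin{proposition}\label{pr:strong}
Suppose that $\int_{\ell_*}^\infty\rmd u/w(u)<\infty$, and let $K>0$.
\begin{enumerate}
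\item[(i)] For $i\ne j$, we have $\P_K(l_i(\infty)=l_j(\infty)=\infty)=0$.
\item[(ii)] For $j\in V$ and every Lebesgue-null Borel set $A\subset\R^{V\setminus\{j\}}$, we have
\[
\P_K\big(l_j(\infty)=\infty,\ (l_v(\infty))_{v\ne j}\in A\big)=0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $r_v(a)=\int_a^\infty\rmd u/w_v(u)$. For $a>K$ let
\[
f_{ij}(x,l)=\1_{\{x=j,\ a\le l_j\le a+1,\ l_i\ge a\}},\qquad\text{so that}\qquad\int f_{ij}\rmd\mu=r_i(a)\prod_{v\ne i,j}r_v(0).
\]
Suppose that $l_i$ and $l_j$ both diverge. They both start below $a$. If $l_j$ is the second of the two to reach $a$, then $l_i\ge a$ during the unit of time in which $l_j$ grows from $a$ to $a+1$, and so $\int_0^\infty f_{ij}(Z_t)\rmd t=1$. Otherwise the same holds for $f_{ji}$. By \eqref{eq:green},
\[
\P_K(l_i(\infty)=l_j(\infty)=\infty)\le K\big(r_i(a)+r_j(a)\big)\prod_{v\ne i,j}r_v(0).
\]
The right-hand side tends to $0$ as $a\to\infty$.

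(ii) Let $\nu$ be the finite measure $\prod_{v\ne j}\mathrm dl_v/w_v(l_v)$, carried by $(0,\infty)^{V\setminus\{j\}}$. For an open set $O\supset A$, let
\[
f_a(x,l)=\1_{\{x=j,\ a\le l_j\le a+1,\ (l_v)_{v\ne j}\in O\}}.
\]
Then $\int f_a\rmd\mu=\nu(O)$. On the event in (ii), $\int_0^\infty f_a(Z_t)\rmd t=1$ for all large $a$. By Fatou's lemma and \eqref{eq:green}, that event has measure at most $K\nu(O)$. Since $\nu(A)=0$, outer regularity of $\nu$ completes the proof.
\end{proof}

\subsection{Weak reinforcement on a finite graph}
Let $h_v(u)=\int_0^u\rmd s/w_v(s)$, so that $H_v(t)=h_v(l_v(t))$. Put $S(l)=\sum_vh_v(l_v)$ and $S_t=S(l(t))$.

\begin{proposition}\label{pr:weak}
Suppose that $c:=\inf w>0$ and $\int_{\ell_*}^\infty\rmd u/w(u)=\infty$, and let $K>0$. Then, $\P_K$-almost everywhere,
\begin{equation}\label{eq:equi}
S_t\to\infty\qquad\text{and}\qquad\max_v|H_v(t)-S_t/N|=O\big(\sqrt{S_t\log S_t}\big).
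\end{equation}
\end{proposition}

\begin{proof}
Write $W_v(t)=w_v(l_v(t))$. The process $S$ is continuous and strictly increasing, with $\mathrm dS_t=\mathrm dt/W_{X_t}(t)$. It tends to infinity because some occupation time does.

Fix $x\sim y$. For a path of either $Z$ or $\widehat Z$, define
\begin{align*}
D_t&=\int_0^t\Big(\frac{\1_{\{X_s=x\}}}{W_x(s)}-\frac{\1_{\{X_s=y\}}}{W_y(s)}\Big)\rmd s,\\
J_t&=\sum_{0<s\le t}\frac{\1_{\{X_{s-}=x,\,X_s=y\}}-\1_{\{X_{s-}=y,\,X_s=x\}}}{W_x(s)W_y(s)} .
\end{align*}
Running a path on $[0,t]$ backwards preserves $D_t$ and changes the sign of $J_t$. For $Z$, the quantity $D_t$ is the increment of $H_x-H_y$ over $[0,t]$.

Let $0<\lambda\le c^2$. The two processes have the same jump rates, so for each of them
\[
\exp\Big(\lambda J_t-\int_0^t\Big[\1_{\{X_s=x\}}W_y\big(e^{\lambda/(W_xW_y)}-1\big)+\1_{\{X_s=y\}}W_x\big(e^{-\lambda/(W_xW_y)}-1\big)\Big]\rmd s\Big)
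\]
is a non-negative local martingale starting from $1$ (stopped at $\zeta$ in the reversed case). Since $W_xW_y\ge c^2$, and $e^z-1\le z+z^2$ for $|z|\le1$, this local martingale is at least
\begin{equation}\label{eq:super}
\exp\big(\lambda(J_t-D_t)-\lambda^2c^{-2}|S_t-S_0|\big).
\end{equation}

Let $n\ge1$ be an integer. Optional stopping for $Z$, at the times when $S$ reaches each level in $[S_0,n]$, gives
\begin{equation}\label{eq:forward}
\E_K\int_0^\infty\1_{\{S_t\le n\}}e^{\lambda(J_t-D_t)}\rmd S_t\le\mu(|l|\le K)\,n\,e^{\lambda^2n/c^2}.
\end{equation}
Next apply \eqref{eq:dual} with $f(z,l)=\1_{\{S(l)\le n\}}/w_z(l_z)$ and $F_t=e^{-\lambda(J_t+D_t)}$. Then $F_t(\widehat Z^{[t]})$ equals $e^{\lambda(J_t-D_t)}$ computed along $\widehat Z$. If $S(l)\le n$, then $|S_t-S_0|\le n$ along $\widehat Z$, so by \eqref{eq:super} the inner expectation in \eqref{eq:dual} is at most $e^{\lambda^2n/c^2}$. Moreover,
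\[
\int f\rmd\mu=N\int\1_{\{S(l)\le n\}}\prod_v\frac{\mathrm dl_v}{w_v(l_v)}\le Nn^N.
\]
Therefore
\begin{equation}\label{eq:backward}
\E_K\int_0^\infty\1_{\{S_t\le n\}}e^{-\lambda(J_t+D_t)}\rmd S_t\le KNn^Ne^{\lambda^2n/c^2}.
\end{equation}
Add \eqref{eq:forward} and \eqref{eq:backward}, and use $e^{\lambda J_t}+e^{-\lambda J_t}\ge2$. We obtain, with $C$ independent of $n$ and $\lambda$,
\begin{equation}\label{eq:both}
\E_K\int_0^\infty\1_{\{S_t\le n\}}e^{-\lambda D_t}\rmd S_t\le Cn^Ne^{\lambda^2n/c^2}.
\end{equation}

For large $n$, choose $\lambda=c\sqrt{(\log n)/n}$ and $u_n=(N+3)c^{-1}\sqrt{n\log n}$. Note that $|D_t-D_s|\le|S_t-S_s|$. Hence, if $D_t\le-u_n-1$ at some time $t$ with $S_t\le n-1$, the integral in \eqref{eq:both} is at least $e^{\lambda u_n}=n^{N+3}$. This event thus has $\P_K$-measure at most $Cn^{-2}$. By the Borel--Cantelli lemma, the negative part of $D_t$ is $O(\sqrt{S_t\log S_t})$ almost everywhere. Exchanging $x$ and $y$ gives the same bound for the positive part. Since $G$ is connected, \eqref{eq:equi} follows.
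\end{proof}

\subsection{Deterministic initial local times}\label{ss:transfer}
We return to a general graph $G$ and to the process $\X$ started from $o$ with $l(0)=0$. Let $U\ni o$ be a finite connected set with $|U|\ge2$. Let $Z^U$ be the process on the subgraph induced by $U$, started from $(o,0)$ and built from the same Poisson processes. It agrees with $(X_t,(l_v(t))_{v\in U})$ until $\X$ leaves $U$, and so for all time on $\{\Rcal=U\}$. In the next lemma $\Scal$, $\P_\xi$ and $\P_K$ refer to this subgraph.

\begin{lemma}\label{le:transfer}
Let $\Acal$ be a measurable set of trajectories which is invariant under time shifts. If $\P_K(\Acal)=0$ for every $K$, then $\P(\Rcal=U,\ Z^U\in\Acal)=0$.
\end{lemma}

\begin{proof}
Since $\pi>0$, the set $\mathcal N=\{\xi\in\Scal:\P_\xi(\Acal)>0\}$ is Lebesgue-null. Decompose $\int_0^\infty\P(Z^U_t\in\mathcal N)\rmd t$ according to the sequence $x_0,\dots,x_n$ of positions up to time $t$. Only sequences that cover $U$ contribute, because $\mathcal N\subset\Scal$. Each of them contributes the integral of a density over the set
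\[
\Big\{(t_0,\dots,t_n)\in(0,\infty)^{n+1}:\ \Big(x_n,\sum_kt_ke_{x_k}\Big)\in\mathcal N\Big\}.
\]
This set is null, since the linear map $(t_k)\mapsto\sum_kt_ke_{x_k}$ is onto $\R^U$. Thus $\P(Z^U_t\in\mathcal N)=0$ for almost every $t$. For such $t$, the Markov property gives $\P(Z^U_t\in\Scal,\ Z^U\in\Acal)=0$. Finally, on $\{\Rcal=U\}$ we have $Z^U_t\in\Scal$ for all large $t$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

If $\Rcal$ is finite, it is a.s.\ one of the countably many sets $U$ of Subsection~\ref{ss:transfer}. The events in Proposition~\ref{pr:strong}, and the failure of \eqref{eq:equi}, are invariant under time shifts. Lemma~\ref{le:transfer} therefore applies to each of them.

\begin{proof}[Part (a)]
By Proposition~\ref{pr:weak} and Lemma~\ref{le:transfer}, a.s.\ on $\{\Rcal=U\}$ the estimate \eqref{eq:equi} holds for the subgraph induced by $U$. In particular $l_v(\infty)=\infty$ for all $v\in U$. If $U\ne V$, pick neighbours $x\in U$ and $y\notin U$. On $\{\Rcal=U\}$ we have $C_{xy}(\infty)=w_y(0)\,l_x(\infty)=\infty$, which forces a jump to $y$. Hence $\P(\Rcal=U)=0$ for every finite $U\ne V$. If $G$ is infinite, this is the claim. If $G$ is finite, then $\Rcal=V$ a.s., and the claim follows from \eqref{eq:equi}.
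\end{proof}

\begin{proof}[Part (b)]
By Theorem~\ref{th:range} the range is a.s.\ finite, so some vertex $v^*$ has infinite local time. By Proposition~\ref{pr:strong}(i) and Lemma~\ref{le:transfer}, this vertex is a.s.\ unique.

Let $x\sim y$ be two vertices of $\Rcal\setminus\{v^*\}$. Then
\[
C_{xy}(\infty)\le l_x(\infty)\,M(l_y(\infty))<\infty,
\]
so there are finitely many jumps from $x$ to $y$. As $\Rcal$ is finite, all but finitely many jumps start or end at $v^*$.

Suppose that a neighbour $y$ of $v^*$ is visited finitely often. Then $w_y(l_y(t))$ is eventually a positive constant, and so $C_{v^*y}(\infty)=\infty$. This forces infinitely many jumps to $y$, a contradiction.

Absolute continuity follows from Proposition~\ref{pr:strong}(ii) and Lemma~\ref{le:transfer}.
\end{proof}

\section{Proof of Theorem \ref{th:Z}: weak reinforcement on \texorpdfstring{$\Z$}{Z}}

\subsection{Restriction to an edge}
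In both parts of the theorem the hypotheses of Theorem~\ref{th:main}(a) hold, conditionally on $\ell$. Hence
\begin{equation}\label{eq:unbounded}
\sup_tX_t=\infty\quad\text{or}\quad\inf_tX_t=-\infty\qquad\text{a.s.}
\end{equation}

For $k\ge0$, let $\X^{(k)}$ be the VRJP on $\{k,k+1\}$ started from $k$ and built from $\Pcal(k,k+1)$ and $\Pcal(k+1,k)$. The process $\X$ first enters $\{k,k+1\}$ at $k$, and it always re-enters at the vertex from which it left. The two clocks \eqref{eq:clock} of this edge stand still in between. So $\X$, watched while it is in $\{k,k+1\}$, is an initial piece of $\X^{(k)}$, possibly the whole. This is the restriction principle. The edges to the left of $0$ are treated by reflection.

For a VRJP on two vertices, call the starting vertex the \emph{first} vertex and the other one the \emph{second}. In this section $x(t)$ and $y(t)$ denote their respective occupation times. Both diverge, by Theorem~\ref{th:main}(a). For $0<s<\infty$, let
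\begin{align*}
\Phi(s)&=\text{the value of $y$ when $x$ first reaches $s$},\\
\Psi(s)&=\text{the value of $x$ when $y$ first reaches $s$}.
\end{align*}
Put $\Phi(0)=0$ and $\Psi(\infty)=\infty$, and let $\Psi(0)$ be the length of the first sojourn. Then $\Psi$ is positive, non-decreasing and left-continuous on $[0,\infty]$, and finite on $[0,\infty)$. We write $\Phi_k$ and $\Psi_k$ for the functions associated with $\X^{(k)}$.

\subsection{Recurrence for non-decreasing weights}
Let $p_{\alpha,\beta}(s,t)=\P(\Psi(t)>s)$ for the process whose first and second vertices have initial local times $\alpha$ and $\beta$. The sojourn times have continuous laws, so this is the probability that $x$ reaches $s$ before $y$ reaches $t$.

\begin{lemma}\label{le:first}
If $w$ is non-decreasing, then $p_{\alpha,\beta}(s,t)+p_{\beta,\alpha}(t,s)>1$ for all $s,t\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\chi,\chi_0,\chi_0',\chi_1,\chi_1',\dots$ be independent standard exponential variables. The successive values of the occupation times at jump times can be generated by $x_0=y_0=0$ and
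\[
x_{n+1}=x_n+\frac{\chi_n}{w(\beta+y_n)},\qquad y_{n+1}=y_n+\frac{\chi'_n}{w(\alpha+x_{n+1})}.
\]
Thus $p_{\alpha,\beta}(s,t)=\P(\Bcal)$, where $\Bcal=\{x_{n+1}>s\text{ and }y_n<t\text{ for some }n\ge0\}$.

Define $(\bar x_n,\bar y_n)$ and $\bar\Bcal$ in the same way, but from $\bar x_0=0$ and $\bar y_0=\chi/w(\alpha)$. This describes the process started from the other vertex, so $\P(\bar\Bcal)=1-p_{\beta,\alpha}(t,s)$. By induction, $\bar x_n\le x_n$ and $\bar y_n\ge y_n$ for all $n$. Hence $\bar\Bcal\subset\Bcal$. The difference $\Bcal\setminus\bar\Bcal$ contains $\{x_1>s,\ \bar y_0\ge t\}$, which has positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Z}(a)]
For $k\ge0$, define the non-decreasing limit
\[
\Lambda_k=\lim_{n\to\infty}\Psi_k\circ\Psi_{k+1}\circ\dots\circ\Psi_{n-1}(0)\in(0,\infty].
\]
By left-continuity, $\Lambda_k=\Psi_k(\Lambda_{k+1})$. If the hitting time $T_n$ of $n\ge1$ is finite, the restriction principle gives $l_k(T_n)=\Psi_k(l_{k+1}(T_n))$ for $0\le k<n$, with $l_n(T_n)=0$. Hence $l_0(\infty)=\Lambda_0$ on $\{\sup_tX_t=\infty\}$.

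We claim that $\Lambda_0=\infty$ a.s. The event $\{\Lambda_0<\infty\}$ equals $\{\Lambda_k<\infty\}$ for every $k$. It is thus a tail event of the i.i.d.\ sequence $(\ell_k,\Pcal(k,k+1),\Pcal(k+1,k))_{k\ge0}$, and has probability $0$ or $1$. Suppose that it has probability $1$.

Let $(\alpha,\Lambda)$ and $(\beta,\Lambda')$ be independent copies of $(\ell_0,\Lambda_0)$. Build $\Psi$ from the initial local times $\alpha,\beta$ and from new independent Poisson processes. By symmetry and Lemma~\ref{le:first},
\[
\P(\Psi(\Lambda')>\Lambda)=\tfrac12\,\E\big[p_{\alpha,\beta}(\Lambda,\Lambda')+p_{\beta,\alpha}(\Lambda',\Lambda)\big]>\tfrac12 .
\]
On the other hand, $(\alpha,\Psi(\Lambda'))$ has the law of $(\ell_0,\Psi_0(\Lambda_1))=(\ell_0,\Lambda_0)$. Given $\alpha$, the variables $\Psi(\Lambda')$ and $\Lambda$ are therefore independent and identically distributed. So the same probability is at most $1/2$. This contradiction proves the claim.

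By reflection and \eqref{eq:unbounded}, $l_0(\infty)=\infty$ a.s. If $l_k(\infty)=\infty$, then $\X$ watched on either edge at $k$ is the whole two-vertex process, and so $l_{k\pm1}(\infty)=\infty$. Thus all local times are infinite. Each sojourn is finite, so every vertex is visited infinitely often.
\end{proof}

\subsection{A transient example}
For small $\eps>0$, set
\[
a=\eps^{-3/2},\qquad I=[a,a+6),\qquad\Dcal=[0,\eps)\cup I,\qquad\omega=1-(1-\eps)\1_\Dcal .
\]
The weight function in Theorem~\ref{th:Z}(b) is $w(1+u)=\omega(u/\eps)/\eps$. It takes the values $1$ and $1/\eps$, and $w(1)=1$. If $\X$ has jump rates $\omega(l_v(t))$, then $(X_{t/\eps})_{t\ge0}$ is VRJP$(w)$. We therefore work with the rates $\omega(l_v(t))$.

For the two-vertex process, let $\tau$ be the first time at which the process is at the first vertex and $\min\{x,y\}\ge a+6$. All rates lie in $[\eps,1]$. From any state, with probability bounded below, each of the next three sojourns lasts between $a+6$ and $a+7$, and then $\tau$ has occurred by their end. Hence $\tau$ has an exponential tail. After time $\tau$ both rates equal $1$.

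The following proposition says that the starting vertex is at a disadvantage. The reason is that it tends to reach $I$ first, after which it is avoided for a long time.

\begin{proposition}\label{pr:drift}
We have $\delta:=\E[y(\tau)-x(\tau)]\to\infty$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Call a jump \emph{forward} if it goes from the first vertex to the second, and \emph{backward} otherwise. The two kinds have compensators $\int\omega(y)\rmd x$ and $\int\omega(x)\rmd y$, and they are equally numerous in $[0,\tau]$. Since $x,y\notin\Dcal$ after $\tau$, we get
\[
\delta=(1-\eps)\,\E\Big[\int\1_\Dcal(x)\rmd y-\int\1_\Dcal(y)\rmd x\Big],
\]
where the integrals run over all times.

The value of $x$ is constant during a sojourn at the second vertex. So there are as many backward jumps with $x\in\Dcal$ as forward jumps with $x\in\Dcal$. Similarly, as $y(0)\in\Dcal$, the forward jumps with $y\in\Dcal$ outnumber the backward jumps with $y\in\Dcal$ by one. Taking expectations,
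\[
\eps\,\E\!\int\1_\Dcal(x)\rmd y=\E\!\int\1_\Dcal(x)\,\omega(y)\rmd x,\qquad
\eps\,\E\!\int\1_\Dcal(y)\rmd x=1+\E\!\int\1_\Dcal(y)\,\omega(x)\rmd y .
\]

Let $\Ecal$ be the event that $y\ge\eps$ when $x$ first reaches $a$, and that $y$ passes from below $a$ to above $a+6$ in a single sojourn during which $x\in I$. On $\Ecal$ we have
\[
\int\1_\Dcal(x)\,\omega(y)\rmd x\ge6,\qquad\int\1_\Dcal(y)\,\omega(x)\rmd y\le7\eps .
\]
The second integral is always at most $6+\eps$. Therefore
\begin{equation}\label{eq:delta}
\frac{\eps\delta}{1-\eps}\ge6\P(\Ecal)-6\P(\Ecal^c)-7\eps-1=12\P(\Ecal)-7-7\eps .
\end{equation}

It remains to estimate $\P(\Ecal)$ as $\eps\to0$. The first two sojourns have lengths $\chi/\eps$ and $\chi'/\omega(\chi/\eps)$, where $\chi,\chi'$ are independent standard exponential variables. With probability tending to $1$, both lengths lie in $[\eps,a)$ and the second equals $\chi'$. From then until the time $\eta$ when $\max\{x,y\}$ reaches $a$, both rates equal $1$. In this period $x-y+\1_{\{\text{at the first vertex}\}}$ is a martingale whose angle bracket is at most $2a$. Since $\eps\sqrt a\to0$, Doob's inequality gives
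\[
\eps\,(x(\eta)-y(\eta))-\chi\to0\qquad\text{in probability.}
\]
So $x(\eta)=a$ and $y(\eta)\ge\eps$ with probability tending to $1$, and $\eps(a-y(\eta))-\chi\to0$ in probability.

After $\eta$, and as long as $y<a$, forward jumps occur at rate $1$. Each one made with $x\in I$ is followed by an exponential sojourn of rate $\eps$. Let $\Pi$ be Poisson with mean $6$, and let $\chi_1,\chi_2,\dots$ be standard exponential variables, all independent of each other and of $\chi$. By the strong Markov property at $\eta$, the probability that $y$ reaches $a$ while $x\in I$ tends to
\[
\P(\chi_1+\dots+\chi_\Pi>\chi)=1-\E[2^{-\Pi}]=1-e^{-3}.
\]
The sojourn in progress then lasts $6$ more units of time with probability $e^{-6\eps}$. Thus $\P(\Ecal)\to1-e^{-3}>7/12$, and \eqref{eq:delta} gives the result.
\end{proof}

We now fix $\eps$ such that $\delta>4$.

\begin{lemma}\label{le:lyap}
There is $s_0>0$ such that $\E[(1+\Phi(s))^{-1}]\le(1+s)^{-1}$ for all $s\ge s_0$.
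\end{lemma}

\begin{proof}
Put $\Delta=\Phi(s)-s$. On $\{x(\tau)\ge s\}$ we have $|\Delta|\le\tau$. On $\{x(\tau)<s\}$ we have, a.s.,
\[
\Phi(s)=y(\tau)+\Sigma(s-x(\tau)),
\]
where $\Sigma$ is a compound Poisson process of rate $1$ with standard exponential jumps, independent of the past at $\tau$. The variable $\Sigma(u)$ has mean $u$ and variance $2u$. Hence, as $s\to\infty$,
\[
\E[\Delta]\to\delta,\qquad\E[\Delta^2]\le\E[\tau^2]+2s .
\]
Also $\P(\Phi(s)<s/2)\le\P(\tau>s/4)+\P(\Sigma(3s/4)<s/2)$, which decays exponentially in $s$. It follows that
\[
\E\Big[\frac{\Delta^2}{1+\Phi(s)}\Big]\le\frac2s\,\E[\Delta^2]+s^2\,\P(\Phi(s)<s/2)\le4+o(1).
\]
Since $\delta>4$, the lemma follows on taking expectations in the identity
\[
\frac1{1+\Phi(s)}-\frac1{1+s}=\frac1{(1+s)^2}\Big(\frac{\Delta^2}{1+\Phi(s)}-\Delta\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Z}(b)]
Fix $k\ge0$. Let $Y_{k+1}$ be the length of the first sojourn of $\X^{(k)}$ at $k+1$, and put $Y_{j+1}=\Phi_j(Y_j)$ for $j\ge k+1$. The processes $\X^{(j)}$ are i.i.d., so $(Y_j)$ is a Markov chain. Let $\Bcal_k$ be the event that this chain never hits $0$.

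By Lemma~\ref{le:lyap}, $(1+Y_j)^{-1}$ is a supermartingale until the chain enters $[0,s_0]$. From a starting point $s\ge2s_0+1$, the chain therefore avoids $[0,s_0]$ with probability at least $1/2$. The law of $Y_{k+1}$ has unbounded support, so $\P(\Bcal_k)>0$. The indicator of $\Bcal_k$ is a fixed function of $(\X^{(k)},\X^{(k+1)},\dots)$, up to a relabelling of the vertices. By the ergodic theorem, a.s.\ infinitely many of the events $\Bcal_k$ occur.

Suppose that $\X$ jumps from $k+1$ to $k$, and let $T$ be the first time it does so. By the restriction principle, $l_{k+1}(T)=Y_{k+1}$. For $j\ge k+1$, either $j$ has not been visited by time $T$, or the last sojourn in $\{j,j+1\}$ before $T$ was at $j$. In both cases $l_{j+1}(T)=\Phi_j(l_j(T))$. Hence $Y_j=l_j(T)$ for all $j\ge k+1$, and this vanishes for large $j$. So on $\Bcal_k$ there is no jump from $k+1$ to $k$.

Consequently $X_t\to\infty$ a.s.\ on $\{\sup_tX_t=\infty\}$. By reflection, $X_t\to-\infty$ a.s.\ on $\{\inf_tX_t=-\infty\}$. In view of \eqref{eq:unbounded}, the proof is complete.
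\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A.-L. Basdevant and A. Singh, \emph{On the speed of a cookie random walk}, Probab. Theory Related Fields \textbf{141} (2008), 625--645.

\bibitem{CN} A. Collevecchio and T.-M. Nguyen, \emph{Strongly vertex-reinforced jump process on graphs with bounded degree}, arXiv:2401.04366.

\bibitem{CNV} A. Collevecchio, T.-M. Nguyen and S. Volkov, \emph{Vertex-reinforced jump process on the integers with nonlinear reinforcement}, Ann. Appl. Probab. \textbf{32} (2022), 2671--2705; arXiv:2004.05927.

\bibitem{CL} C. Cotar and V. Limic, \emph{Attraction time for strongly reinforced walks}, Ann. Appl. Probab. \textbf{19} (2009), 1972--2007.

\bibitem{CT} C. Cotar and D. Thacker, \emph{Edge- and vertex-reinforced random walks with super-linear reinforcement on infinite graphs}, Ann. Probab. \textbf{45} (2017), 2655--2706.

\bibitem{DV02} B. Davis and S. Volkov, \emph{Continuous time vertex-reinforced jump processes}, Probab. Theory Related Fields \textbf{123} (2002), 281--300.

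\bibitem{DV04} B. Davis and S. Volkov, \emph{Vertex-reinforced jump processes on trees and finite graphs}, Probab. Theory Related Fields \textbf{128} (2004), 42--62.

\bibitem{La} J. Lamperti, \emph{Criteria for the recurrence or transience of stochastic process. I}, J. Math. Anal. Appl. \textbf{1} (1960), 314--330.

\bibitem{LZ} T. J. Lyons and W. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque \textbf{157--158} (1988), 249--271.

\bibitem{Pe} R. Peyre, \emph{A probabilistic approach to Carne's bound}, Potential Anal. \textbf{29} (2008), 17--36.

\bibitem{RN} O. Raimond and T.-M. Nguyen, \emph{Strongly vertex-reinforced jump process on a complete graph}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{57} (2021), 1549--1568.

\bibitem{ST15} C. Sabot and P. Tarr\`es, \emph{Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model}, J. Eur. Math. Soc. \textbf{17} (2015), 2353--2378.

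\bibitem{ST16} C. Sabot and P. Tarr\`es, \emph{Inverting Ray--Knight identity}, Probab. Theory Related Fields \textbf{165} (2016), 559--580.

\bibitem{To} B. T\'oth, \emph{Generalized Ray--Knight theory and limit theorems for self-interacting random walks on $\Z^1$}, Ann. Probab. \textbf{24} (1996), 1324--1367.

\end{thebibliography}

\end{document}
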